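\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{set}[thm]{Setup}
\newtheorem{claim}{Claim}

\def\tr{\operatorname{tr}}
\def\T{\mathrm{T}}
\def\V{\mathrm{V}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\fb{\mathfrak{b}}
\def\ol{\overline}
\def\RR{\mathbb{R}}

\begin{document}
\title{Domains whose trace ideals are radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} Primary: 13A15, Secondary: 13A18, 13F05, 13G05}
\thanks{{\em Key words and phrases.} trace ideal, radical trace property, primary ideal, real valuation, Nagata ring}

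\begin{abstract}
This paper studies integral domains, not necessarily Noetherian, in which every trace ideal is radical. We prove that this radical trace property (RTP) is equivalent to the formally weaker properties TPP and LTP, which settles a question going back to Lucas and to Kabbaj, Lucas, and Mimouni. We then characterize all RTP domains in terms of real valuations. Seminormal, one-dimensional, and completely integrally closed domains are treated as special cases. We also determine when the rings $R(X)$ and $R\langle X\rangle$ have the radical trace property.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Invertibility of ideals is a basic theme of multiplicative ideal theory. For a nonzero ideal $I$ of a domain $R$, the failure of invertibility is recorded by its {\it trace}
\[
\tr(I)=I(R:I),
\]
where the colon is taken in the field of fractions. The ideals of this form are the nonzero {\it trace ideals} of $R$. A Dedekind domain has no such ideal other than $R$, and in a valuation domain every proper one is prime. Fontana, Huckaba, and Papick \cite{FHP} began the study of domains having the latter property. Three weaker conditions were then introduced by Heinzer and Papick \cite{HP}, by Lucas \cite{L}, and by Kabbaj, Lucas, and Mimouni \cite{KLM}, respectively. A domain $R$ is called
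\begin{itemize}
\item an {\it RTP domain} if every nonzero trace ideal is a radical ideal;
\item a {\it TPP domain} if, for every nonzero primary ideal $Q$, the ideal $\tr(Q)$ is either prime or equal to $R$;
\item an {\it LTP domain} if $IR_P=PR_P$ for every nonzero trace ideal $I$ and every minimal prime $P$ of $I$.
\end{itemize}
The implications RTP $\Rightarrow$ TPP $\Rightarrow$ LTP are proved in \cite{L,KLM}. Their converses have been open since those papers.

\begin{ques}(\cite{L,KLM}; see also \cite{LM2,LM3,Sur})\label{q}
Are the properties RTP, TPP, and LTP equivalent?
\end{ques}

The answer is known to be affirmative for Noetherian, Mori, Pr\"ufer, and one-dimensional domains \cite{L,KLM}. The related problem of describing the RTP domains is in a similar state. It was solved for Noetherian domains in \cite{HP}, for Mori domains by Gabelli \cite{Ga}, and for Pr\"ufer domains in \cite{L}, while certain pullbacks are treated in \cite{KLM2}. For the same three classes, Lucas and Mimouni \cite{LM2} characterized RTP by condition (5) of Theorem \ref{main1} below.

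In this paper we solve both problems for arbitrary domains. Our approach has points in common with the work of Kobayashi and Kumashiro \cite{KK} on a different question, the finiteness of the set of trace ideals of a curve singularity. They use two devices. First, an ideal $J$ containing a trace ideal $I$ satisfies $R:J\subseteq I:I$, so that new trace ideals above $I$ can be found by computing in the ring $I:I$. Second, they compare trace ideals with the ideals cut out by the valuation of the singularity. The comparison rests on equalities $IJ=qJ$, which say that $I$ acts on $J$ only through its least value, and which force trace ideals to contain $J$. The first device also appears in our answer to Question \ref{q}.

\begin{thm}{\rm (Theorem \ref{t32})}\label{main1}
For any domain $R$, the conditions below are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is an RTP domain.
\item $R$ is a TPP domain.
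\item $R$ is an LTP domain.
\item Every nonzero primary trace ideal of $R$ is prime.
\item $\tr(I\fb)=I$ for every nonzero trace ideal $I$ and every ideal $\fb$ of the ring $R:I$ with $I\subseteq\fb$.
\end{enumerate}
\end{thm}

To describe the RTP domains we need valuations, and a general domain does not come with a preferred one. We therefore use all of them. For $0\ne c\in R$, let $\V_c(R)$ be the set of valuations $v\colon R\to[0,\infty]$ with $v(c)=1$, where nonzero elements are allowed to have the value $\infty$. Each such $v$ extends uniquely to $R[1/c]$. These sets give a description of all RTP domains in which trace ideals no longer appear.

\begin{thm}{\rm (Theorem \ref{t46})}\label{main2}
For any domain $R$, the conditions below are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is an RTP domain.
\item For each $0\ne c\in R$, the set $\V_c(R)$ is finite, and there are real numbers $\gamma_v$ such that
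\[
\sqrt{cR}=\{y\in R[1/c]\mid v(y)>\gamma_v\text{ for all }v\in\V_c(R)\}.
\]
\item For each $0\ne c\in R$, the set $\V_c(R)$ is finite, and there is a real number $\lambda<1$ such that $R$ contains every $y\in R[1/c]$ satisfying $v(y)>\lambda$ for all $v\in\V_c(R)$.
\end{enumerate}
\end{thm}

It follows that a seminormal domain, in particular an integrally closed one, is an RTP domain exactly when all the sets $\V_c(R)$ are finite (Corollary \ref{c51}). It also follows that the completely integrally closed RTP domains are the Pr\"ufer domains of finite character and dimension at most one (Corollary \ref{c55}).

A further application concerns the Nagata ring $R(X)$ and the ring $R\langle X\rangle$. These are obtained from $R[X]$ by inverting the polynomials of unit content and the monic polynomials, respectively. Lucas and Mimouni \cite{LM3} investigated their trace properties for several classes of domains, including integrally closed, Noetherian, Mori, and pseudo-valuation domains. Theorem \ref{main2} removes the need for any hypothesis on $R$.

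\begin{thm}{\rm (Theorem \ref{t61})}\label{main3}
Let $R$ be a domain with integral closure $\ol R$.
\begin{enumerate}[\rm(1)]
\item $R(X)$ is an RTP domain if and only if $R$ is an RTP domain and $\ol R$ is Pr\"ufer.
\item $R\langle X\rangle$ is an RTP domain if and only if $R$ is an RTP domain, $\ol R$ is Pr\"ufer, and $\dim R\le1$.
\end{enumerate}
\end{thm}

The paper is arranged as follows. Section \ref{s2} collects elementary lemmas on trace ideals and valuations. Theorem \ref{main1} is proved in Section \ref{s3}. In Section \ref{s4} we establish a version of the equality $IJ=qJ$ for several valuations, decide when the trace ideals containing a power of $c$ have a least member, and deduce Theorem \ref{main2}. Section \ref{s5} contains special cases and examples, and Section \ref{s6} is devoted to Theorem \ref{main3}.

\begin{conv}
Throughout, $R$ is a commutative domain with field of fractions $K$ and integral closure $\ol R$. No chain condition is assumed. A {\it fractional ideal} is a nonzero $R$-submodule $I$ of $K$ such that $aI\subseteq R$ for some $0\ne a\in R$; it need not be finitely generated. For fractional ideals $I$ and $J$ we write $I:J=\{x\in K\mid xJ\subseteq I\}$ and $\tr(I)=I(R:I)$. We put
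\[
\T(R)=\{\text{nonzero trace ideals of }R\}.
\]
The unit ideal counts as a radical ideal, and a field counts as a Pr\"ufer domain. A domain has {\it finite character} if each nonzero element lies in only finitely many maximal ideals.
\end{conv}

\section{Preliminaries}\label{s2}

This section gathers the tools needed later. We begin with standard properties of traces (cf.\ \cite{FHP}).

\begin{lem}\label{l21}
Let $I$ and $J$ be fractional ideals.
\begin{enumerate}[\rm(1)]
\item $\tr(xI)=\tr(I)$ for $0\ne x\in K$. In particular, $\tr(I)\in\T(R)$.
\item If $I\subseteq R$, then $I\subseteq\tr(I)$, and
\[
I\in\T(R)\iff\tr(I)=I\iff R:I=I:I.
\]
\item $\tr(IJ)\subseteq\tr(I)$.
\item If $a\in\tr(I)$, then $aI\subseteq Rx_1+\dots+Rx_r$ for some $x_1,\dots,x_r\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): We have $R:xI=x^{-1}(R:I)$.

(2): The only point to check is that $L=\tr(J)$ satisfies $\tr(L)\subseteq L$. From $(R:L)(R:J)J\subseteq R$ we get $(R:L)(R:J)\subseteq R:J$. Now multiply by $J$.

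(3): Multiply the inclusion $J(R:IJ)\subseteq R:I$ by $I$.

(4): Write $a=\sum_i f_ix_i$ with $f_i\in R:I$ and $x_i\in I$. Then $ax=\sum_i(f_ix)x_i$ for $x\in I$.
\end{proof}

The next lemma is the first of the two devices mentioned in the introduction. Compare \cite[Lemma 2.2 and the proof of Proposition 3.6]{KK}; contractions of this kind also occur in \cite{L,KLM}.

\begin{lem}\label{l22}
Let $I\in\T(R)$, and let $\fb$ be an $(I:I)$-submodule of $K$ containing $I$. Then $\fb\cap R\in\T(R)$.
\end{lem}

\begin{proof}
Put $J=\fb\cap R$. Since $I\subseteq J$, we have $R:J\subseteq R:I=I:I$. Hence $\tr(J)\subseteq (I:I)\fb\cap R=J$.
\end{proof}

We turn to valuations. By a {\it valuation} on a ring $S$ we mean a map $v\colon S\to\RR\cup\{\infty\}$ such that $v(0)=\infty$, $v(1)=0$, $v(xy)=v(x)+v(y)$, and $v(x+y)\ge\min\{v(x),v(y)\}$. The prime ideal $v^{-1}(\infty)$ may be nonzero. As usual, the last inequality is an equality if $v(x)\ne v(y)$.

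\begin{set}\label{setup}
Let $0\ne c\in R$.
\begin{enumerate}[\rm(1)]
\item $\V_c(R)$ is the set of valuations $v$ on $R$ such that $v(R)\subseteq[0,\infty]$ and $v(c)=1$. We extend each of them to $R[1/c]$ by $v(a/c^n)=v(a)-n$.
\item For a family $\gamma=(\gamma_v)_{v\in\V_c(R)}$ of real numbers, we put
\[
D_c(\gamma)=\{y\in R[1/c]\mid v(y)>\gamma_v\text{ for all }v\in\V_c(R)\}.
\]
This is an $R$-module. A real number in place of $\gamma$ stands for a constant family. We write $D_c^R(\gamma)$ when the ring has to be specified.
\item A {\it $c$-lattice} is an $R$-module $J$ with $c^nR\subseteq J\subseteq c^{-n}R$ for some $n\ge0$. For such $J$, we put $v(J)=\inf\{v(x)\mid x\in J\}\in\RR$ and $\nu(J)=(v(J))_{v\in\V_c(R)}$.
\item $\T_c(R)=\{I\in\T(R)\mid c\in\sqrt I\}$.
\end{enumerate}
\end{set}

Every member of $\T_c(R)$ is a $c$-lattice, and the trace of every $c$-lattice belongs to $\T_c(R)$ by Lemma \ref{l21}. If $S$ is a ring with $R\subseteq S\subseteq K$, then each $w\in\V_c(S)$ restricts to some $v\in\V_c(R)$, and $v$ and $w$ agree on $S\cap R[1/c]$.

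The set $\V_c(R)$ is the Berkovich spectrum of $R[1/c]$ for the $c$-adic seminorm, written additively. The following two lemmas are algebraic forms of basic facts about such spectra \cite[Chapter 1]{Be}. We include the short proofs.

\begin{lem}\label{l24}
Let $0\ne c\in R$. Then $\V_c(R)=\emptyset$ if and only if $c$ is a unit of $R$.
\end{lem}

\begin{proof}
A nonnegative valuation vanishes on units. Conversely, let $c$ be a nonunit, and choose a valuation ring $W$ of $K$ which contains $R$ and in which $c$ is a nonunit. The ideals $\mathfrak p=\bigcap_nc^nW$ and $\mathfrak q=\sqrt{cW}$ are the largest prime of $W$ not containing $c$ and the smallest prime containing $c$. Thus $W_{\mathfrak q}/\mathfrak pW_{\mathfrak q}$ is a valuation ring of rank one in which $c$ is a nonzero nonunit. Its real valuation, suitably scaled, gives a member of $\V_c(R)$.
\end{proof}

\begin{lem}\label{l25}
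Let $0\ne c\in R$.
\begin{enumerate}[\rm(1)]
\item $\V_c(R)$ is compact as a subspace of the product $[0,\infty]^R$.
\item $\sqrt{cR}=R\cap D_c(0)$.
\item Every element of $D_c(0)$ is integral over $R$.
\item For distinct $v,w\in\V_c(R)$, there is $0\ne f\in R[1/c]$ such that one of $v(f)$, $w(f)$ is positive and the other is negative. If $\V_c(R)$ is finite, we may also require that $u(f)\ne0$ for all $u\in\V_c(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): The conditions defining $\V_c(R)$ are closed, so Tychonoff's theorem applies.

(2): The inclusion $\subseteq$ is clear. If $a\in R\setminus\sqrt{cR}$, then $c$ is a nonunit of $R[1/a]$. Lemma \ref{l24} for this ring gives $v\in\V_c(R)$ with $v(a)=0$.

(3): Let $0\ne y=a/c^n\in D_c(0)$ with $a\in R$. Any $w\in\V_c(R[1/y])$ would satisfy $n=w(a)+w(1/y)\ge w(a)$, contrary to $y\in D_c(0)$. So $c$ is a unit of $R[1/y]$ by Lemma \ref{l24}. It follows that $y\in R[1/y]$, which means that $y$ is integral over $R$.

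(4): After exchanging $v$ and $w$ if necessary, there is $a\in R$ with $w(a)<v(a)$. Choose positive integers $m,n$ with $w(a)<m/n<v(a)$. If $\V_c(R)$ is finite, choose them so that $m/n\ne u(a)$ for all $u$. Then take $f=a^n/c^m$.
\end{proof}

\section{Primary trace ideals}\label{s3}

In this section we answer Question \ref{q}. The difficulty is that LTP controls a trace ideal $I$ only at its minimal primes. We get around this by localizing the ring $I:I$ in place of $R$. The construction in Case 2 below goes back to the study of primes of $I:I$ in \cite{L,KLM}. The point is that, whenever it is unavailable, the localization itself provides a primary ideal.

\begin{prop}\label{p31}
Suppose that $I\in\T(R)$ is not radical. Then $I$ is contained in a primary trace ideal which is not prime.
\end{prop}

\begin{proof}
Put $B=I:I$, so that $I$ is an ideal of $B$, and take $a\in R$ with $a\in\sqrt I\setminus I$. The ideal $\{x\in B\mid xa\in I\}$ of $B$ is proper and contains $I$. Let $M$ be a maximal ideal of $B$ containing it. Then $I\subseteq M$ and $a\notin IB_M$. Put $P=M\cap R$.

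{\it Case 1: every prime ideal $M_0$ of $B$ with $I\subseteq M_0\subseteq M$ contains $P$.}
The ideal $Q=IB_M\cap R$ is a trace ideal by Lemma \ref{l22}. We have $Q\subseteq P$, and the assumption gives $P\subseteq\sqrt{IB_M}$. Hence $\sqrt Q=P$. The elements of $R\setminus P$ are units of $B_M$, so $Q$ is $P$-primary. It is not prime, because $a\in\sqrt Q\setminus Q$.

{\it Case 2: there are a prime ideal $M_0$ of $B$ with $I\subseteq M_0\subseteq M$ and an element $b\in P\setminus M_0$.}
Choose a prime $M_1\subseteq M$ of $B$ which is minimal over $M_0+bB$, and put
\[
Q=(M_0+b^2B)B_{M_1}\cap R.
\]
By Lemma \ref{l22}, this is a trace ideal containing $I$. The radical of $(M_0+b^2B)B_{M_1}$ is the maximal ideal of $B_{M_1}$, so this ideal is primary, and hence so is $Q$. Clearly $b^2\in Q$. On the other hand, the image of $b$ in the domain $B_{M_1}/M_0B_{M_1}$ is a nonzero nonunit, and therefore is not a multiple of its square. Thus $b\notin Q$, and $Q$ is not prime.
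\end{proof}

We can now prove the first main theorem. The implication (1)$\Rightarrow$(2) is due to Lucas \cite{L}; a proof is included for completeness.

\begin{thm}\label{t32}
The conditions below are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is an RTP domain.
\item $R$ is a TPP domain.
\item $R$ is an LTP domain.
\item Every primary ideal in $\T(R)$ is prime.
\item $\tr(I\fb)=I$ for every $I\in\T(R)$ and every ideal $\fb$ of $R:I=I:I$ with $I\subseteq\fb$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): Let $Q$ be a nonzero $P$-primary ideal and put $I=\tr(Q)$. Since $I$ is radical, $P\subseteq I$. Assuming that there is $a\in I\setminus P$, we show that $I=R$. Put $J=Q+a^2R$ and let $f\in R:J$. Then $fQ\subseteq R$ and $a^2fQ\subseteq Q$, so $fQ\subseteq Q$ because $Q$ is primary. Multiplying by $R:Q$ gives $fI\subseteq I$, and hence $fa^2\in aI$. Therefore $\tr(J)\subseteq Q+aI$. The radical ideal $\tr(J)$ contains $a^2$, and so it contains $a$. Thus $a(1-b)\in Q$ for some $b\in I$. It follows that $1-b\in Q\subseteq I$, that is, $I=R$.

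(1)$\Rightarrow$(3) and (2)$\Rightarrow$(4): These are immediate from the definitions and Lemma \ref{l21}(2).

(3)$\Rightarrow$(4): If $Q\in\T(R)$ is $P$-primary, then $Q=QR_P\cap R=PR_P\cap R=P$.

(4)$\Rightarrow$(1): Apply Proposition \ref{p31}.

(1)$\Rightarrow$(5): By Lemma \ref{l21}, we have $I^2\subseteq I\fb\subseteq\tr(I\fb)\subseteq\tr(I)=I$. As $\tr(I\fb)$ is radical, it equals $I$.

(5)$\Rightarrow$(1): Let $L\in\T(R)$ and $a\in R$ with $a^2\in L$. It suffices to show that $a\in L$. By Lemma \ref{l22}, the ideal
\[
I=\bigl(L+a(L:L)\bigr)\cap R
\]
belongs to $\T(R)$. It satisfies $a\in I$ and $I^2\subseteq L\subseteq I$. Condition (5), applied to the ideal $I$ of $I:I$, gives $I^2(R:I^2)=I$. Now put $\fb=L(R:I^2)$. This is an $(I:I)$-module, since $R:I^2$ is one, and
\[
I=I^2(R:I^2)\subseteq\fb\subseteq I(R:I^2)\subseteq R:I.
\]
Hence (5) applies to $\fb$. Since $I\fb$ is the product of $L$ and a fractional ideal, Lemma \ref{l21}(3) yields $I=\tr(I\fb)\subseteq\tr(L)=L$. Thus $a\in L$.
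\end{proof}

\section{Trace ideals and real valuations}\label{s4}

In this section we prove Theorem \ref{main2}. Until Theorem \ref{t46}, we fix $0\ne c\in R$ and use Setup \ref{setup} with the abbreviations
\[
A=R[1/c],\qquad \V=\V_c(R),\qquad D(\gamma)=D_c(\gamma).
\]
We start with an approximation lemma. Its first step is an elementary case of the Shilov idempotent theorem (cf.\ \cite[Section 7.4]{Be}). It is essential here that $\V$ consists of all the normalized valuations.

\begin{lem}\label{l41}
Assume that $\V$ is finite. Let $v\in\V$, let $g\in A$ with $v(g)<\infty$, and let $m$ be a positive integer. Then there is $y\in A$ such that
\[
v(1-gy)\ge m\quad\text{and}\quad w(y)\ge m\ \text{ for all }w\in\V\setminus\{v\}.
\]
\end{lem}

\begin{proof}
We first treat a special case.

\begin{claim}\label{cl1}
The assertion holds for $g=1$ and every $m$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl1}]
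Let $w\in\V\setminus\{v\}$, and take $f$ as in Lemma \ref{l25}(4) with $u(f)\ne0$ for all $u\in\V$. Then $\V_c(R[f,f^{-1}])=\emptyset$, so $c$ is a unit of $R[f,f^{-1}]$ by Lemma \ref{l24}. Hence we can write
\[
1=c^m\sum_{j=-d}^dr_jf^j\qquad(r_j\in R).
\]
Put $e=c^m\sum_{j=1}^dr_jf^j\in A$, and let $u\in\V$. If $u(f)>0$, then $u(e)\ge m$. If $u(f)<0$, then
\[
f^d(1-e)=c^m\sum_{j=-d}^0r_jf^{d+j}
\]
has value at least $m+d\,u(f)$, so $u(1-e)\ge m$. In both cases $u(e)\ge0$ and $u(1-e)\ge0$. Since $v(f)$ and $w(f)$ have opposite signs, one of $e$ and $1-e$, say $e_w$, satisfies $v(1-e_w)\ge m$ and $w(e_w)\ge m$. The element $y=\prod_{w\ne v}e_w$ has the required properties.
\end{proof}

For general $g$, choose an integer $m'>m+|v(g)|$ such that $m'+w(g)>0$ for all $w\in\V$. By Claim \ref{cl1}, there is $e\in A$ with $v(1-e)\ge m'$ and $w(e)\ge m'$ for $w\ne v$. The element $h=eg+(1-e)$ then satisfies
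\[
v(h)=v(g)\quad\text{and}\quad w(h)=0\ \text{ for }w\ne v.
\]
For large $k$, the element $f=h/c^k$ has negative value at every member of $\V$. By Lemma \ref{l24}, $c$ is a unit of $R[f]$, so $1=c^m(r_0+r_1f+\dots+r_df^d)$ with $r_j\in R$. Thus $hz=1-c^mr_0$ for some $z\in A$. In particular, $u(z)=-u(h)$ for all $u\in\V$.

Put $y=ez$. For $w\ne v$ we have $w(y)=w(e)\ge m$. Moreover $1-gy=c^mr_0+(1-e)z$, whence $v(1-gy)\ge\min\{m,m'-v(g)\}=m$.
\end{proof}

The next proposition is analogous to the equality $IJ=qJ$ in \cite{KK}. The infimum $v(J)$ need not be attained, and there are several valuations. So the single element $q$ is replaced by elements $q_v$ of nearly least value, which are patched together by Lemma \ref{l41}.

\begin{prop}\label{p42}
Assume that $\V$ is finite. For every $c$-lattice $J$ and every $\gamma\in\RR^{\V}$, we have
\[
J\,D(\gamma)=D(\gamma+\nu(J)).
\]
\end{prop}

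\begin{proof}
The inclusion $\subseteq$ is clear. Let $z\in D(\gamma+\nu(J))$. Choose $n\ge0$ with $c^nR\subseteq J\subseteq c^{-n}R$, and an integer $m\ge1$ such that
\[
u(z)+m-2n>\gamma_u\quad\text{for all }u\in\V.
\]
For each $v\in\V$, choose $q_v\in J$ with $v(q_v)<v(z)-\gamma_v$. By Lemma \ref{l41}, there is $y_v\in A$ with $v(1-q_vy_v)\ge m$ and $w(y_v)\ge m$ for $w\ne v$. Then $v(y_v)=-v(q_v)$, and so $v(zy_v)>\gamma_v$. For $w\ne v$ we have $w(zy_v)\ge w(z)+m>\gamma_w$. Hence $zy_v\in D(\gamma)$.

Put $z'=z\bigl(1-\sum_vq_vy_v\bigr)$. For each $u\in\V$ we have $u(1-q_uy_u)\ge m$, and $u(q_vy_v)\ge m-n$ for $v\ne u$. Thus $u(z')\ge u(z)+m-n>\gamma_u+n$. This shows that $z'\in c^nD(\gamma)\subseteq J\,D(\gamma)$. Therefore $z=z'+\sum_vq_v(zy_v)\in J\,D(\gamma)$.
\end{proof}

As in the proof of \cite[Theorem 3.8]{KK}, such an equality bounds trace ideals from below.

\begin{cor}\label{c43}
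Assume that $\V$ is finite and $D(\gamma)\subseteq R$. Then $D(\gamma)\subseteq I$ for every $I\in\T_c(R)$.
\end{cor}

\begin{proof}
By Proposition \ref{p42}, $I\,D(\gamma-\nu(I))=D(\gamma)\subseteq R$. Hence $D(\gamma-\nu(I))\subseteq R:I$, and $D(\gamma)\subseteq I(R:I)=I$.
\end{proof}

The main step is the converse: a lower bound for trace ideals forces $\V$ to be finite.

\begin{thm}\label{t44}
The conditions below are equivalent.
\begin{enumerate}[\rm(1)]
\item There is $N\ge1$ such that $c^N\in I$ for all $I\in\T_c(R)$.
\item $\V$ is finite, and $c^N(\ol R\cap A)\subseteq R$ for some $N\ge1$.
\item $\V$ is finite, and $\T_c(R)$ has a least member, which is of the form $D(\delta)$ with $\delta\in\RR^{\V}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): By assumption, $c^N\in\tr(J)$ for every $c$-lattice $J$. If $y\in\ol R\cap A$, then $R[y]$ is a $c$-lattice, and its trace is an $R[y]$-module contained in $R$. Hence $c^Ny\in R$.

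By Lemma \ref{l25}(1), it remains to show that every $v\in\V$ is an isolated point. Consider the $c$-lattice
\[
I=\{a\in R\mid v(a)\ge 2N+1\}.
\]

\begin{claim}\label{cl2}
For each $w\in\V\setminus\{v\}$, there is $a_w\in I$ with $w(a_w)=N$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl2}]
Take $f$ as in Lemma \ref{l25}(4), and write $\{v,w\}=\{u_+,u_-\}$ with $u_+(f)>0>u_-(f)$. Replacing $f$ by a power, we may assume that $u_+(f)\ge2N+1$ and $u_-(f)\le-(2N+1)$. Since $J=R+Rf$ is a $c$-lattice, we have
\[
c^N=s+ft\quad\text{for some }s,t\in R:J.
\]
The four elements $s$, $fs$, $t$, $ft$ lie in $R$. From $t\in R$ we get $u_+(ft)\ge2N+1$, and hence $u_+(s)=N$. From $fs\in R$ we get $u_-(s)\ge2N+1$, and hence $u_-(ft)=N$. So we can take $a_w=ft$ if $v=u_+$, and $a_w=s$ if $v=u_-$.
\end{proof}

Since $c^N\in\tr(I)$, Lemma \ref{l21}(4) gives $x_1,\dots,x_r\in I$ with $c^NI\subseteq(x_1,\dots,x_r)$. The set
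\[
U=\{u\in\V\mid u(x_i)>2N\text{ for }i=1,\dots,r\}
\]
is open and contains $v$. For $w\ne v$, the element $c^Na_w$ of $(x_1,\dots,x_r)$ satisfies $w(c^Na_w)=2N$, so $w\notin U$. Thus $U=\{v\}$.

(2)$\Rightarrow$(3): By Lemma \ref{l25}(3), we have $D(N)=c^ND(0)\subseteq R$. As $c^{N+1}\in D(N)$, both $D(N)$ and $J=R:D(N)$ are $c$-lattices. Proposition \ref{p42} shows that
\[
\tr(D(N))=J\,D(N)=D(\delta),\quad\text{where }\delta=N+\nu(J).
\]
Hence $D(\delta)\in\T_c(R)$, and it is the least member by Corollary \ref{c43}.

(3)$\Rightarrow$(1): The least member of $\T_c(R)$ contains a power of $c$.
\end{proof}

\begin{rem}
Let $R$ be a one-dimensional analytically irreducible Noetherian local domain, as in \cite{KK}, and let $c$ be a nonzero nonunit. Then $\V$ is a single point, the modules $D(\gamma)$ are the fractional ideals of $\ol R$, and $D(\delta)$ is the conductor $R:\ol R$. In this case Corollary \ref{c43} is the known fact that nonzero trace ideals contain the conductor \cite[Proposition 2.2]{HR}. The implication (1)$\Rightarrow$(2) of Theorem \ref{t44} should be compared with Kumashiro's theorem that a Noetherian local domain with finitely many trace ideals is analytically unramified of dimension at most one \cite{K}.
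\end{rem}

The second main theorem now follows.

\begin{thm}\label{t46}
The conditions below are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is an RTP domain.
\item For each $0\ne c\in R$, the set $\V_c(R)$ is finite and $\sqrt{cR}=D_c(\gamma)$ for some family $\gamma$.
\item For each $0\ne c\in R$, the set $\V_c(R)$ is finite and $D_c(\lambda)\subseteq R$ for some real number $\lambda<1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): Every member of $\T_c(R)$ is radical, and so contains $\sqrt{cR}$. By Theorem \ref{t44}, $\V_c(R)$ is finite and $\sqrt{cR}\subseteq D_c(\delta)\subseteq R$ for some $\delta$. Lemma \ref{l25}(2) then gives
\[
\sqrt{cR}=D_c(\delta)\cap D_c(0)=D_c(\gamma),\quad\text{where }\gamma_v=\max\{\delta_v,0\}.
\]

(2)$\Rightarrow$(3): Since $c\in D_c(\gamma)$, each $\gamma_v$ is less than $1$. Take $\lambda<1$ with $\lambda\ge\gamma_v$ for all $v$.

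(3)$\Rightarrow$(1): Let $I\in\T(R)$ and $0\ne c\in\sqrt I$. Then $c\in D_c(\lambda)\subseteq I$ by Corollary \ref{c43}.
\end{proof}

\section{Trace ideals of some special domains}\label{s5}

In this section we specialize Theorem \ref{t46}. Recall that $R$ is {\it seminormal} if every $y\in K$ with $y^2,y^3\in R$ belongs to $R$. For such domains only the finiteness condition remains.

\begin{cor}\label{c51}
A seminormal domain $R$ is an RTP domain if and only if $\V_c(R)$ is finite for every $0\ne c\in R$.
\end{cor}

\begin{proof}
By Theorem \ref{t46}, it suffices to show that $D_c(0)\subseteq R$ when $\V_c(R)$ is finite. Let $y\in D_c(0)$, and choose $k\ge1$ with $y^k/c\in D_c(0)$. By Lemma \ref{l25}(3), the ring $S=R[y,y^k/c]$ is a finitely generated $R$-submodule of $R[1/c]$. Thus $c^nS\subseteq R$ for some $n$, and
\[
y^j=c^n(y^k/c)^ny^{j-kn}\in R\quad\text{for all }j\ge kn.
\]
If $y\notin R$, let $j$ be the largest integer with $y^j\notin R$. Then $y^{2j},y^{3j}\in R$, which contradicts seminormality.
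\end{proof}

In dimension one, the valuations are ordinary valuations of $K$.

\begin{cor}\label{c52}
Let $(R,\m)$ be a local domain of dimension one. Then $R$ is an RTP domain if and only if it is contained in only finitely many rank one valuation rings of $K$ and, writing $v_1,\dots,v_n$ for their real valuations, we have
\[
\m=\{y\in K\mid v_i(y)>\gamma_i\text{ for }i=1,\dots,n\}
\]
for some $\gamma_1,\dots,\gamma_n\in\RR$.
\end{cor}

\begin{proof}
For $0\ne c\in\m$, we have $R[1/c]=K$ and $\sqrt{cR}=\m$. Hence $\V_c(R)$ consists of the valuations of the rank one valuation rings of $K$ containing $R$, scaled so that $c$ has value $1$. Now apply Theorem \ref{t46}.
\end{proof}

The strictness of the inequalities matters, as the next example shows.

\begin{ex}
Let $W=k+\n$ be a rank one valuation ring with maximal ideal $\n$, where $k$ is a subfield. Assume that its valuation $v$ has dense value group, and let $\gamma>0$ belong to that group. Put
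\[
R_1=k+\{y\in W\mid v(y)>\gamma\},\qquad R_2=k+\{y\in W\mid v(y)\ge\gamma\}.
\]
Then $R_1$ is an RTP domain, but $R_2$ is not even an LTP domain.
\end{ex}

\begin{proof}
Both rings are local of dimension one and share a nonzero ideal with $W$. Hence $W$ is almost integral over them. Since rank one valuation rings are completely integrally closed, $W$ is the only one containing $R_i$. The maximal ideal of $R_1$ has the form required in Corollary \ref{c52}. That of $R_2$ does not, because the value group is dense and contains $\gamma$. We conclude by Theorem \ref{t32}.
\end{proof}

The criterion also behaves well under localization. For the first assertion below, compare \cite{L,KLM}.

\begin{cor}\label{c54}
\begin{enumerate}[\rm(1)]
\item If $R$ is an RTP domain, then so is $R_\Sigma$ for every multiplicative set $\Sigma\subseteq R\setminus\{0\}$.
\item If $R$ has finite character and $R_\m$ is an RTP domain for every maximal ideal $\m$, then $R$ is an RTP domain.
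\end{enumerate}
\end{cor}

\begin{proof}
For $0\ne c\in R$, we identify $\V_c(R_\Sigma)$ with the set of those $v\in\V_c(R)$ that vanish on $\Sigma$. We verify condition (3) of Theorem \ref{t46}.

(1): Up to a unit, every nonzero element of $R_\Sigma$ is an element $c$ of $R$. The set $\V_c(R_\Sigma)$ is finite. Choose $\lambda<1$ with $D_c^R(\lambda)\subseteq R$, and $s\in\Sigma$ with $w(s)>0$ for each of the finitely many $w\in\V_c(R)\setminus\V_c(R_\Sigma)$. Let $y\in D_c^{R_\Sigma}(\lambda)$, and take $s'\in\Sigma$ with $s'y\in R[1/c]$. For large $n$ we have $s^ns'y\in D_c^R(\lambda)\subseteq R$. Thus $y\in R_\Sigma$.

(2): Let $\m_1,\dots,\m_r$ be the maximal ideals containing $c$. For $v\in\V_c(R)$, the prime ideal $\{a\in R\mid v(a)>0\}$ lies in some $\m_i$. Hence $\V_c(R)=\bigcup_i\V_c(R_{\m_i})$ is finite. For $\lambda<1$ close enough to $1$, we have $D_c^R(\lambda)\subseteq D_c^{R_{\m_i}}(\lambda)\subseteq R_{\m_i}$ for all $i$. For any other maximal ideal $\m$, we have $D_c^R(\lambda)\subseteq R[1/c]\subseteq R_\m$. Therefore $D_c^R(\lambda)\subseteq R$.
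\end{proof}

A Krull domain with the radical trace property is known to be a Dedekind domain (see \cite{HP,Ga}). We extend this to all completely integrally closed domains.

\begin{cor}\label{c55}
The completely integrally closed RTP domains are exactly the Pr\"ufer domains of finite character and dimension at most one.
\end{cor}

\begin{proof}
We may assume that $R\ne K$. A one-dimensional Pr\"ufer domain is an intersection of rank one valuation rings, so it is completely integrally closed. If it has finite character, it is an RTP domain by Corollaries \ref{c52} and \ref{c54}(2).

Conversely, let $R$ be a completely integrally closed RTP domain, and let $c$ be a nonzero nonunit. By Theorem \ref{t46}, the ring
\[
S=\{y\in R[1/c]\mid v(y)\ge0\text{ for all }v\in\V_c(R)\}
\]
satisfies $cS\subseteq R$. Hence $S=R$. For $v\in\V_c(R)$, let $W_v$ be the rank one valuation ring defined by $v$ in the field of fractions of $R/v^{-1}(\infty)$. The natural map
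\[
\varphi\colon R\to\prod_{v\in\V_c(R)}W_v/cW_v
\]
has kernel $cS=cR$. We claim that it is surjective. An element of $W_v$ has the form $\bar a/\bar g$, where $a,g\in R$, $v(g)<\infty$, and $v(a)\ge v(g)$. Take $y$ as in Lemma \ref{l41} with $m=1$. Then $ay\in S=R$, the $v$-component of $\varphi(ay)$ is the class of $\bar a/\bar g$, and the other components are zero. This proves the claim.

Thus $R/cR$ is a finite product of rings, each having one prime ideal and totally ordered ideals. Since $c$ was arbitrary, $R$ has dimension one and finite character. If $a,b$ are nonzero elements of a maximal ideal $\m$, the choice $c=ab$ shows that $aR_\m$ and $bR_\m$ are comparable. So $R_\m$ is a valuation ring.
\end{proof}

\section{Trace ideals over Nagata rings}\label{s6}

Let $\Sigma_0\subseteq R[X]$ be the set of polynomials whose coefficients generate the unit ideal, and let $\Sigma_1\subseteq\Sigma_0$ be the set of monic polynomials. Then $R(X)=R[X]_{\Sigma_0}$ and $R\langle X\rangle=R[X]_{\Sigma_1}$. This section is devoted to the following theorem.

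\begin{thm}\label{t61}
\begin{enumerate}[\rm(1)]
\item $R(X)$ is an RTP domain if and only if $R$ is an RTP domain and $\ol R$ is Pr\"ufer.
\item $R\langle X\rangle$ is an RTP domain if and only if $R$ is an RTP domain, $\ol R$ is Pr\"ufer, and $\dim R\le1$.
\end{enumerate}
\end{thm}

The proof uses some classical facts and two lemmas.

\begin{fact}\label{f62}
\begin{enumerate}[\rm(1)]
\item (\cite[Section 33]{Gi}): The maximal ideals of $R(X)$ are the ideals $\m R(X)$ with $\m$ maximal in $R$, and $R(X)\cap K=R$.
\item (\cite{GH}): $\ol R$ is Pr\"ufer if and only if every element of $K$ is a root of a polynomial in $\Sigma_0$.
\item (Gauss's lemma): If $v$ is a valuation on a ring $S$ and $\rho\ge0$ is a real number, then
\[
v_\rho\Bigl(\sum_js_jY^j\Bigr)=\min_j\{v(s_j)+j\rho\}
\]
defines a valuation on the polynomial ring $S[Y]$.
\end{enumerate}
\end{fact}

\begin{lem}\label{l63}
Let $\Sigma\subseteq R[X]\setminus\{0\}$ be a multiplicative set. Suppose that there are a ring $S$ with $R\subseteq S\subseteq K$, an element $t\in S$, and $0\ne c\in R$ such that $ct\in R$, $c$ is a nonunit of $S$, and $g(t)$ is a unit of $S$ for all $g\in\Sigma$. Then $R[X]_\Sigma$ is not an RTP domain.
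\end{lem}

\begin{proof}
By Lemma \ref{l24}, there is $v\in\V_c(S)$. For $\rho>0$, define a nonnegative valuation on $R[X]$ by $w_\rho(g)=v_\rho(g(t+Y))$. If $g\in\Sigma$, the constant term of $g(t+Y)\in S[Y]$ is a unit, so $w_\rho(g)=0$. Hence $w_\rho$ extends to a member of $\V_c(R[X]_\Sigma)$. These valuations are distinct, since $w_\rho(cX-ct)=1+\rho$. The assertion follows from Theorem \ref{t46}.
\end{proof}

\begin{lem}\label{l64}
Assume that $\ol R$ is Pr\"ufer.
\begin{enumerate}[\rm(1)]
\item Every coefficient of a polynomial $f\in R[X]$ lies in $\sqrt{fR(X)}$.
\item For $0\ne c\in R$, the restriction map $\V_c(R(X))\to\V_c(R)$ is bijective. Moreover, for $\lambda\in\RR$, we have $D_c^{R(X)}(\lambda)\subseteq R(X)$ if and only if $D_c^R(\lambda)\subseteq R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\ne f=\sum_{i=0}^da_iX^i\in R[X]$.

\begin{claim}\label{cl3}
Each $a_i/f$ is integral over $R(X)$.
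\end{claim}

\begin{proof}[Proof of Claim \ref{cl3}]
Since $(a_0,\dots,a_d)\ol R$ is invertible, there are $b_0,\dots,b_d\in K$ with $\sum_ia_ib_i=1$ and $a_ib_j\in\ol R$ for all $i,j$. Let $S$ be the finite $R$-algebra generated by the elements $a_ib_j$, and put $g=\sum_jb_jX^{d-j}$. Then $a_ig$ and $fg$ lie in $S[X]$, and the coefficient of $X^d$ in $fg$ is $1$.

The ring $S[X]_{\Sigma_0}$ is finite over $R(X)$. By Fact \ref{f62}(1), each of its maximal ideals contracts to a prime $\mathfrak N$ of $S[X]$ lying over $\m[X]$ for some maximal ideal $\m$ of $R$. The prime $(\mathfrak N\cap S)[X]\subseteq\mathfrak N$ also lies over $\m[X]$, so it equals $\mathfrak N$ by incomparability. Thus $fg\notin\mathfrak N$. It follows that $fg$ is a unit of $S[X]_{\Sigma_0}$, and that $a_i/f=a_ig/(fg)$ belongs to this ring.
\end{proof}

By Claim \ref{cl3}, each $a_i$ satisfies an equation
\[
a_i^n+r_1a_i^{n-1}f+\dots+r_nf^n=0\qquad(r_j\in R(X)).
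\]
This proves (1).

Let $w\in\V_c(R(X))$. If $w(a_i)<w(f)$, then the first term of the equation has strictly smaller value than all the others, which is impossible. Hence $w(a_i)\ge w(f)$ for all $i$. Since $w(X)\ge0$, we obtain
\[
w(f)=\min_iw(a_i).
\]
So $w$ is determined by its restriction to $R$. Conversely, by Fact \ref{f62}(3), this formula extends any $v\in\V_c(R)$ to a valuation on $R[X]$ that vanishes on $\Sigma_0$. This proves the bijectivity.

The formula also shows that $D_c^{R(X)}(\lambda)$ consists of the fractions $h/g$ in which $g\in\Sigma_0$ and $h$ is a polynomial with coefficients in $D_c^R(\lambda)$. The last assertion of (2) now follows from $R(X)\cap K=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t61}]
(1): Suppose first that $\ol R$ is not Pr\"ufer. By Fact \ref{f62}(2), there is $t\in K$ such that the kernel $\mathfrak P$ of the map $R[X]\to K$, $X\mapsto t$, does not meet $\Sigma_0$. We identify $S=R(X)/\mathfrak PR(X)$ with a subring of $K$. Choose $0\ne c\in R$ with $ct\in R$, and a maximal ideal $\m R(X)$ containing $\mathfrak P$. Since $cX-ct\in\mathfrak P\subseteq\m[X]$, we have $c\in\m$. Thus $c$ is a nonunit of $S$, and $R(X)$ is not an RTP domain by Lemma \ref{l63}.

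We may therefore assume that $\ol R$ is Pr\"ufer. If $R(X)$ is an RTP domain, then so is $R$, by Lemma \ref{l64}(2) and Theorem \ref{t46}. Conversely, let $R$ be an RTP domain, let $I\in\T(R(X))$, and let $f\in R[X]\cap\sqrt I$. It suffices to show that each nonzero coefficient $c$ of $f$ lies in $I$. By Lemma \ref{l64}(1), $I\in\T_c(R(X))$. By Theorem \ref{t46} and Lemma \ref{l64}(2), the set $\V_c(R(X))$ is finite and $D_c^{R(X)}(\lambda)\subseteq R(X)$ for some $\lambda<1$. Corollary \ref{c43} now gives $c\in D_c^{R(X)}(\lambda)\subseteq I$.

(2): Let $R\langle X\rangle$ be an RTP domain. Its ring of fractions $R(X)$ is an RTP domain by Corollary \ref{c54}(1). In view of (1), it remains to show that $\dim R\le1$. Suppose that $R$ has prime ideals $0\ne P\subsetneq\m$. Take $a\in\m\setminus P$ and $0\ne c\in aP$, and put $S=R_P$ and $t=1/a$. For $g\in\Sigma_1$ of degree $d$, we have $a^dg(t)\in1+aR\subseteq R\setminus P$, so $g(t)$ is a unit of $S$. Since $ct\in R$ and $c\in P$, this contradicts Lemma \ref{l63}.

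Conversely, let $R$ be an RTP domain such that $\ol R$ is Pr\"ufer and $\dim R\le1$. We may assume that $R\ne K$. Let $c$ be a nonzero element of a maximal ideal $\m$. Lemma \ref{l24}, applied to $R_\m$, gives $v\in\V_c(R)$ such that the nonzero prime $\{a\in R\mid v(a)>0\}$ lies in $\m$, and hence equals $\m$. As $\V_c(R)$ is finite, $R$ has finite character.

Let $M$ be a maximal ideal of $R\langle X\rangle$, and put $\mathfrak N=M\cap R[X]$. If $\m=\mathfrak N\cap R$ is nonzero, then $\m$ is maximal, and $\mathfrak N=\m[X]$ because every larger ideal contains a monic polynomial. In this case $R\langle X\rangle_M$ is a ring of fractions of $R(X)$. If $\mathfrak N\cap R=0$, then $R\langle X\rangle_M$ is a ring of fractions of the principal ideal domain $K[X]$. In both cases it is an RTP domain, by (1) and Corollary \ref{c54}(1). A nonzero polynomial lies in only finitely many primes $\mathfrak N$ of each kind, since both $R$ and $K[X]$ have finite character. Hence $R\langle X\rangle$ is an RTP domain by Corollary \ref{c54}(2).
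\end{proof}

\end{document}
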